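# Optimal Berry–Esseen Bounds and Edgeworth Remainders for Trimmed Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_n$ be the trimmed sum obtained by discarding the $k$ smallest and the $m$ largest of $n$ i.i.d. observations. We prove that the Kolmogorov distance between $T_n$ and the corresponding functional of a Brownian bridge is at most $C(k^{-1/2}+m^{-1/2})$, for every underlying distribution and all $n,k,m$. A matching lower bound holds for all $n,k,m$. We also bound the error of the normal approximation without assuming a density. For regularly varying densities we show that the one-term Edgeworth expansions of Gribkova and Helmers, normalized and Studentized, have remainder $O(k^{-1}+m^{-1})$, however slowly $k$ and $m$ grow. This proves their conjecture in a stronger form, and the order of the remainder is optimal.

## 1. Introduction and main results

Consider independent random variables $X_1,\dots,X_n$ with distribution function $F$, order statistics $X_{1:n}\le\dots\le X_{n:n}$ and empirical distribution function $F_n$. Write $\xi_s=F^{-1}(s)$ for the left-continuous quantile function. Fix integers $k,m\ge1$ with $N=n-k-m\ge1$, and put
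$$\alpha=k/n,\qquad \beta=m/n,\qquad r=k\wedge m,\qquad \varepsilon=k^{-1/2}+m^{-1/2},$$
$$T_n=\frac1n\sum_{i=k+1}^{n-m}X_{i:n},\qquad \mu=\int_\alpha^{1-\beta}F^{-1}(s)\,ds .$$

Stigler [17] found the limit law of $T_n$ for fixed $\alpha,\beta$. For slight trimming ($r\to\infty$, $\alpha\vee\beta\to0$), Csörgő, Haeusler and Mason [4] and Griffin and Pruitt [11] described the possible limit laws, many of which are not normal, and gave criteria for normality. Egorov and Nevzorov [5] obtained the rate $r^{-1/2}\ln r$ in the normal case.

The closest earlier work is that of Gribkova and Helmers [10], whose arXiv numbering we follow. Under conditions on a density near the trimming quantiles they proved the rate $r^{-1/2}$. For densities regularly varying with index $-(1+\gamma)$, $0<\gamma<2$, they obtained one-term Edgeworth expansions with remainder $O(r^{-3/4}\ln^{5/4}r)$. These required the condition $[L]$ that $r\ge cn^s$ for some $s>0$, which they conjectured to be unnecessary (Remark 1.2 there).

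Related second order results are in [7, 9]. Tail approximations under moment or smoothness assumptions are in [8, 14]. The recent sharp bounds for symmetric statistics in [13] concern bounded Hoeffding order and contain a Lyapunov ratio, so they do not reach the second order accuracy sought here.

We show that the rate $r^{-1/2}$ needs no assumption on $F$ once the normal law is replaced by the natural Gaussian functional. We then treat the normal approximation for arbitrary $F$, and finally determine the optimal order of the Edgeworth remainder.

Our main tool is conditioning on the two trimming points, a device used in [1, 12, 14]. It avoids the Bahadur–Kiefer remainder, which is the source of the exponent $3/4$ in [10]. The main new step is Lemma 2.1, an integrated conditional bound valid for every monotone quantile function. The comparison with a Winsorized sum in Theorem 1.2 comes from [9, 10], and the concentration arguments are of a standard kind (cf. [3, 18]).

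Section 2 contains the conditional approximations and Section 3 the proofs of the theorems. Section 4 gives two lemmas on the trimming points. The Appendix states the classical facts that we use.

Let $B$ be a standard Brownian bridge and $\langle s\rangle=\alpha\vee(s\wedge(1-\beta))$. Then $T_n=\mu-\int\{\langle F_n(x)\rangle-\langle F(x)\rangle\}\,dx$. Replacing the empirical process by $B$, define
$$T_n^*=\mu-\int_{-\infty}^{\infty}\bigl\{\langle F(x)+n^{-1/2}B(F(x))\rangle-\langle F(x)\rangle\bigr\}\,dx .$$
The integrand vanishes outside a random bounded interval, so $T_n^*$ exists for every $F$.

**Theorem 1.1.** *There are absolute constants $c,C>0$ such that, for all $n,k,m$,*
$$c\,\varepsilon\ \le\ \sup_F\ \sup_{x}\bigl|\mathbf P(T_n\le x)-\mathbf P(T_n^*\le x)\bigr|\ \le\ C\varepsilon .$$

This covers atoms, gaps in the support, arbitrarily heavy tails and all non-normal limits. It also shows that the distance from $T_n$ to any normal law equals that of $T_n^*$, up to $C\varepsilon$.

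To state an explicit normal approximation, put $W_i=\xi_\alpha\vee(X_i\wedge\xi_{1-\beta})$, $\mu_W=\mathbf EW_1$ and $\sigma^2=\operatorname{Var}W_1$. Assume from now on that $\sigma>0$. As in [10], let $\hat\sigma^2$ be the empirical variance, with divisor $n$, of the variables $\hat W_i=X_{k:n}\vee(X_i\wedge X_{n-m:n})$. Define
$$F_{T_n}(x)=\mathbf P\bigl(\sqrt n(T_n-\mu)\le x\sigma\bigr),\qquad F_{T_n,S}(x)=\mathbf P\bigl(\sqrt n(T_n-\mu)\le x\hat\sigma\bigr),$$
$$\omega_\alpha(y)=\frac{\sqrt\alpha}{\sigma}\bigl(\xi_{\alpha+y\sqrt k/n}-\xi_{\alpha-y\sqrt k/n}\bigr),\qquad \omega_\beta(y)=\frac{\sqrt\beta}{\sigma}\bigl(\xi_{1-\beta+y\sqrt m/n}-\xi_{1-\beta-y\sqrt m/n}\bigr).$$
A modulus is set equal to $\infty$ if one of its quantile levels leaves $(0,1)$. The Lyapunov ratio $L_n=\mathbf E|W_1-\mu_W|^3/(\sigma^3\sqrt n)$ is always at most $\varepsilon$, by (2.5) below. We write $\|\cdot\|$ for the supremum norm.

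**Theorem 1.2.** *There are absolute constants $c,C>0$ such that, for every $F$,*
$$\|F_{T_n}-\Phi\|\le C(L_n+\delta),\qquad \|F_{T_n,S}-\Phi\|\le C(\varepsilon+\delta),$$
*where $\delta=\int_0^\infty\min\{1,\omega_\alpha(y)+\omega_\beta(y)\}\,e^{-cy^2}dy$.*

The condition $\delta\to0$ says that both moduli tend to zero pointwise, which is the criterion of [4]. If a density $f$ exists near the trimming quantiles, put
$$q_\alpha=\frac{\alpha}{\sigma\sqrt n\,f(\xi_\alpha)},\qquad q_\beta=\frac{\beta}{\sigma\sqrt n\,f(\xi_{1-\beta})}.$$
The mean value theorem shows that Theorem 1.2 contains Theorems 1.1 and 1.2 of [10]. It removes from the former the terms $k^{1/3}q_\alpha^{5/3}$ and $m^{1/3}q_\beta^{5/3}$, as well as the logarithmic factors multiplying the oscillation of $1/f$.

For the expansions we use the following condition, with constants $K\ge1$ and $0<d\le1$.

$[B]$ *We have $N\ge n/K$, $q_\alpha\le Kk^{-1/2}$ and $q_\beta\le Km^{-1/2}$. For $|t|\le1/K$, the function $F^{-1}$ has a positive derivative at $\alpha+t\alpha$ and at $1-\beta+t\beta$, and*
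$$\Bigl|\frac{f(\xi_\alpha)}{f(\xi_{\alpha+t\alpha})}-1\Bigr|\le K|t|^d,\qquad \Bigl|\frac{f(\xi_{1-\beta})}{f(\xi_{1-\beta+t\beta})}-1\Bigr|\le K|t|^d .$$

The bounds on $q_\alpha,q_\beta$ are condition $[A_2']$ of [10]. Put
$$\lambda_0=\frac{(1-\beta)q_\beta-(1-\alpha)q_\alpha}2,\qquad \lambda_1=\frac{\mathbf E(W_1-\mu_W)^3}{\sigma^3\sqrt n},\qquad \lambda_2=\frac{\beta q_\beta(\xi_{1-\beta}-\mu_W)^2-\alpha q_\alpha(\xi_\alpha-\mu_W)^2}{\sigma^2}.$$
In this notation, with $\phi=\Phi'$, the expansions of [10] are
$$G_n(x)=\Phi(x)-\phi(x)\Bigl\{\lambda_0+\frac{\lambda_1+3\lambda_2}{6}(x^2-1)\Bigr\},$$
$$H_n(x)=\Phi(x)-\phi(x)\Bigl\{\lambda_0-\frac{\lambda_1}{6}(2x^2+1)-\frac{\lambda_2}{2}(x^2+1)\Bigr\}.$$
Finally, let $J=(\xi_{1-\beta}-\xi_\alpha)/(\sigma\sqrt n)$ and $\Gamma=(kq_\alpha^2+mq_\beta^2)/J^2$.

**Theorem 1.3.** *Under $[B]$ there are $c_1,C>0$, depending only on $K$ and $d$, such that*
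$$\|F_{T_n}-G_n\|+\|F_{T_n,S}-H_n\|\le C(\varepsilon^{1+d}+\Theta),\qquad \Theta=\min\{J,e^{-c_1\Gamma}\}.$$

Condition $[R]$ of [10] requires that $f$ be regularly varying at $\pm\infty$ with index $-(1+\gamma)$, and that $|f(x+\Delta)-f(x)|=O(f(x)|\Delta/x|)$ when $|x|\to\infty$ and $\Delta=o(|x|)$.

**Corollary 1.1.** *(i) Suppose that $F^{-1}$ is differentiable near $0$ and $1$, that $[R]$ holds with some $\gamma>0$, and that $r\to\infty$ and $\alpha\vee\beta\to0$. Then*
$$\|F_{T_n}-G_n\|+\|F_{T_n,S}-H_n\|=O(k^{-1}+m^{-1}).$$
*(ii) Suppose that $\alpha$, $\beta$ and $N/n$ are bounded away from zero. Suppose that $f$ is positive and Hölder of order $d$ near the limit points of $\xi_\alpha$ and $\xi_{1-\beta}$, and that $F^{-1}$ is continuous at the limit points of $\alpha$ and $1-\beta$. Then the same sum is $O(n^{-(1+d)/2})$.*

Part (i) improves Theorems 1.5 and 1.7 of [10]: the remainder is smaller, every $\gamma>0$ is allowed, and $[L]$ is not needed. Part (ii) improves the bound $o(n^{-1/2-p})$, $p<\min(1/4,d/2)$, of Corollary 1.4 there. The exponent in Theorem 1.3 cannot be increased, even for a fixed $F$.

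**Theorem 1.4.** *Let $0<d\le1$, $k=m\to\infty$ and $k/n\to0$. There is a distribution $F$ which satisfies $[B]$ with a fixed $K$ and $\Gamma\ge ck$ for all large $n$, and also satisfies $[R]$ if $d=1$, such that for infinitely many $n$*
$$|F_{T_n}(0)-G_n(0)|=|F_{T_n,S}(0)-H_n(0)|\ge k^{-(1+d)/2}.$$

**Remark 1.1.** The term $\Theta$ replaces Cramér's condition and cannot be dropped. Take $\alpha=\beta=1/4$, and let $F$ be the equal mixture of the uniform laws on $[0,n^{-2}]$ and $[1,1+n^{-2}]$. Then $[B]$ holds, but $nT_n$ lies within $1/n$ of an integer. The error is therefore at least of order $n^{-1/2}\asymp J$.

**Remark 1.2.** Theorem 1.3 does not contain the general Theorem 1.4 of [10] in full. That theorem allows $\sqrt k\,q_\alpha\to\infty$ and asks for smoothness on shorter intervals. Theorems 1.1 and 1.2 above have no such restrictions.

## 2. Conditional approximations

Put $Q(t)=F^{-1}(t/n)$ for $0<t<n$. We take $X_{i:n}=Q(t_i)$, where $t_1<\dots<t_n$ are the order statistics of $n$ independent uniform points of $(0,n)$. Let
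$$g(t)=\#\{i:t_i\le t\},\qquad g^*(t)=t+\sqrt n\,B(t/n),\qquad [s]=k\vee(s\wedge(n-m)).$$
A change of variable gives
$$n(T_n-\mu)=-\int\bigl([g(t)]-[t]\bigr)\,dQ(t),\tag{2.1}$$
and the same formula holds for $T_n^*$ with $g^*$ in place of $g$.

For the first lemma, let $Q$ be any nondecreasing left-continuous function on $\mathbb R$ that is constant near $-\infty$ and near $+\infty$. Let $\ell>0$ and $v=u+\ell$. Let $h$ be the counting function of $N$ independent uniform points of $(0,\ell)$. Let $\eta$ be a Brownian bridge on $[0,\ell]$, with covariance $s\wedge t-st/\ell$, and put $h^*(s)=0\vee((Ns/\ell+\eta(s))\wedge N)$. Define
$$S=NQ(v)-\int_{[u,v)}h(t-u)\,dQ(t),\qquad S^*=NQ(v)-\int_{[u,v)}h^*(t-u)\,dQ(t).$$
Thus $S$ is the sum of the values of $Q$ at $N$ uniform points of $(u,v)$, and its mean is $M(u)=N\ell^{-1}\int_u^vQ$. For fixed $x$ put $p(u,v)=\mathbf P(S\le x)$ and $p^*(u,v)=\mathbf P(S^*\le x)$.

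**Lemma 2.1.** *With $y=(\ell-N)/\sqrt N$ and an absolute constant $C$,*
$$\int_{-\infty}^\infty|p(u,u+\ell)-p^*(u,u+\ell)|\,du\le C(1+|y|)^3 .$$

**Proof.** *Step 1: localization.* We may assume $N\inf Q\le x<N\sup Q$, since otherwise $p=p^*$. Then $u_0=\sup\{u:M(u)\le x\}$ is finite and $M(u_0)=x$.

Let $h_0(s)=0\vee(Ns/\ell\wedge N)$ and $\Delta=\ell N^{-1}\sup_{[0,\ell]}|h-h_0|$. Extend $h$ by $0$ to the left and by $N$ to the right. Then $h_0(s-\Delta)\le h(s)\le h_0(s+\Delta)$, so $M(u-\Delta)\le S\le M(u+\Delta)$. Hence
$$|p-\mathbf 1_{\{u\le u_0\}}|\le\mathbf P(\Delta\ge|u-u_0|).$$
The same holds for $p^*$, with $\Delta^*$ defined from $h^*$. By the Dvoretzky–Kiefer–Wolfowitz inequality and Brownian scaling, $\mathbf E\Delta^2\le C\ell^2/N$ and $\mathbf E\Delta^{*2}\le C\ell^3/N^2$.

If $\ell\notin[N/2,2N]$, then $\ell\le6y^2$. The integral is at most $2\mathbf E(\Delta+\Delta^*)\le C(1+|y|)^3$, as required. So let $\ell\in[N/2,2N]$. By Chebyshev's inequality, the range $|u-u_0|>\ell/4$ contributes at most $C$.

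*Step 2: a pointwise bound.* Let $\bar Q$ be the average of $Q$ over $[u,v]$, and put
$$R=Q(v)-Q(u),\qquad\tau^2=\int_u^v(Q-\bar Q)^2,\qquad w=\tau+R,\qquad D=|x-M(u)|.$$
If $R=0$, then $S=S^*$. Otherwise we claim that
$$\mathbf E(S-M)^4+\mathbf E(S^*-M)^4\le Cw^4,\tag{2.2}$$
$$|p-p^*|\le C(1+|y|)\frac{Rw}{(w+D)^2}.\tag{2.3}$$

Write $-\int\eta(t-u)\,dQ(t)=\tau\zeta$ with $\zeta$ standard normal, and put $\rho(s)=s\wedge(\ell-s)$. The truncation in $h^*$ changes the path by at most $\Xi=\sup(|\eta|-\rho/2)$. Thus $|S^*-M-\tau\zeta|\le R\,\Xi$. By (A.3), the larger variable $\sup(|\eta|-\rho/4)$ exceeds $s$ with probability at most $4e^{-s/2}$. This proves (2.2) for $S^*$. For $S$, the centered summands are bounded by $R$ and have total variance $N\tau^2/\ell\le2\tau^2$, which gives the rest of (2.2).

If $R\ge\tau$, then (2.2) shows that both $p$ and $p^*$ are within $Cw^2/(w+D)^2$ of $\mathbf 1_{\{M\le x\}}$, and (2.3) follows.

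Now let $\theta=R/\tau<1$ and $z=(x-M)/\tau$. Since $\tau^2\le\ell R^2$, we have $|\ell/N-1|\le C|y|\theta$. Inequality (A.1) therefore gives
$$|p-\Phi(z)|\le C(1+|y|)\,\theta\,(1+|z|)^{-2}.$$
Also $|p^*-\Phi(z)|\le\mathbf P(|\zeta-z|\le\theta\Xi)$. To bound this, write $\eta=\zeta e+\eta^\perp$, where $\eta^\perp$ is independent of $\zeta$ and $e(s)=\tau^{-1}\int_u^{u+s}(Q-\bar Q)$. Note that $|e|\le\theta\rho$.

On $\{|\zeta|\le1/(4\theta)\}$ we have $\Xi\le\Xi^\perp:=\sup(|\eta^\perp|-\rho/4)$. The moments of $\Xi^\perp$ are bounded, by Jensen's inequality applied to $\eta^\perp=\mathbf E(\eta\mid\eta^\perp)$. Independence and the elementary bound
$$\mathbf P(|\zeta-z|\le s)\le Cs(1+s)^2(1+|z|)^{-2}$$
show that this part contributes at most $C\theta(1+|z|)^{-2}$. On $\{|\zeta|>1/(4\theta)\}$, the indicator of $\{|\zeta-z|\le\theta\Xi\}$ is at most $4\theta|\zeta|(1+|\zeta|+\Xi)^2(1+|z|)^{-2}$. This proves (2.3).

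*Step 3: integration.* We treat $u=u_0-s$ with $0\le s\le\ell/4$. The argument uses only $M(u_0)=x$, and it applies equally to the events $\{S<x\}$ and $\{S^*<x\}$. The reflection $Q(t)\mapsto-Q(-t)$ therefore gives the other side.

Subtracting a constant from $Q$, assume that $Q(u_1)=0$ at $u_1=u_0+\ell/2$. Put
$$a_-(s)=-Q(u),\qquad a_+(s)=Q(v),\qquad A_-^2(s)=\int_u^{u_1}Q^2,\qquad A_+^2(s)=\int_{u_1}^vQ^2 .$$
The functions $a_-,A_-$ are nondecreasing, and $a_+,A_+$ are nonincreasing. We have $R=a_-+a_+$ and $D(s)=N\ell^{-1}\int_0^sR$. Moreover $Q\bar Q\le0$ on an interval of length at least $\ell/4$, so $\ell\bar Q^2\le4\tau^2$. Hence $\tau\asymp A_-+A_+$. Let
$$s_1=\inf\Bigl\{s\le\ell/4:\ \int_0^sa_-^2>A_-^2(0)+A_+^2(s)\Bigr\},$$
with $s_1=\ell/4$ if the set is empty.

For $s<s_1$ we have $\tau\asymp V(s):=A_-(0)+A_+(s)$, and $V$ is nonincreasing. The set of $s<s_1$ with $a_-(s)>V(s)$ has length at most $1$. Indeed, two of its points $s'<s$ satisfy
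$$(s-s')V^2(s)<\int_{s'}^sa_-^2\le V^2(s).$$
Off this set, $w\asymp w_1:=V+a_+$, which is nonincreasing. By (2.3) it suffices to bound $\int w_1(w_1+D)^{-2}\,dD$.

Let $D_0$ be the value of $D$ at the point where $w_1-D$ changes sign, or at $s_1$ if there is no such point. Before that point $w_1\ge D_0$, and after it $w_1\le D_0$. The integral is therefore at most
$$\int_0^{D_0}\frac{dD}{D_0}+\int_{D_0}^\infty \frac{D_0\,dD}{D^2}=2 .$$
If $D_0=0$, the integral vanishes.

It remains to consider $s=s_2+t\le \ell/4$, where $s_2=s_1+1$ and $t\ge1$. Put $a_*=a_-(s_2)$. By the definition of $s_1$, we have $a_*>0$ and
$$A_-^2(0)+A_+^2(s_2)\le\int_0^{s_2}a_-^2\le2a_*D(s_2).$$
Replace $Q$ by $\tilde Q=Q\vee(-a_*)$. This can only increase $S$ and $S^*$, because $h,h^*\ge0$ and $d\tilde Q\le dQ$. For the new function,
$$H:=x-\tilde M\ge D(s_2)+\tfrac12t\,(a_*+a_+(s))>0,\qquad \tilde R=a_*+a_+(s)\le2H/t,$$
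$$\tilde\tau^2\le\int_u^v\tilde Q^2\le4a_*D(s_2)+ta_*^2\le4a_*H\le8H^2/t .$$
By (2.2) and Markov's inequality,
$$\mathbf P(S\ge x)+\mathbf P(S^*\ge x)\le C/t^2.\tag{2.4}$$
This is integrable over $t\ge1$, and the omitted interval $[s_1,s_1+2]$ contributes at most $2$. $\square$

For Theorems 1.2–1.4 we return to $Q(t)=F^{-1}(t/n)$ and normalize the observations so that $\mu_W=0$ and $\sigma\sqrt n=1$. Put $a=Q(k)$, $b=Q(n-m)$ and $W(t)=a\vee(Q(t)\wedge b)$. Then
$$\int_0^nW=0,\qquad\int_0^nW^2=1,\qquad -k^{-1/2}\le a\le0\le b\le m^{-1/2},\qquad J=b-a\le\varepsilon.\tag{2.5}$$
The normalized statistic and the squared ratio $\hat s^2=\hat\sigma^2/\sigma^2$ are
$$Z=\sum_{i=k+1}^{n-m}Q(t_i)-\int_k^{n-m}Q,\qquad \hat s^2=\sum\hat W_i^2-\frac1n\Bigl(\sum\hat W_i\Bigr)^2 .$$

In the rest of this section $[B]$ holds, constants depend on $K$ and $d$, and $\varepsilon$ is sufficiently small. We have
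$$q_\alpha=kQ'(k),\qquad q_\beta=mQ'(n-m),\qquad \lambda_1=\int_0^nW^3,\qquad \lambda_2=mb^2q_\beta-ka^2q_\alpha,$$
and each $\lambda_i$ is $O(\varepsilon)$.

Fix $\theta>0$ with $\theta\le1/(10K)$ and $K\theta^d\le1/2$. On $|t-k|\le\theta k$, the ratio $Q'(t)/Q'(k)$ lies in $[1/2,3/2]$, and $|Q|\le Ck^{-1/2}$. The analogous bounds hold on $|t-n+m|\le\theta m$. It follows that $|Q|\le4J$ on $I=[k-\theta k,\,n-m+\theta m]$.

We now condition on $u=t_k$ and $v=t_{n-m}$. The $N-1$ points between them are then, up to order, independent and uniform on $(u,v)$. Put
$$w_1=u-k,\qquad w_2=n-m-v,\qquad \ell=v-u=N-w_1-w_2,\qquad Y=1+\frac{|w_1|}{\sqrt k}+\frac{|w_2|}{\sqrt m},$$
and let $E=\{|w_1|\le\theta k/2,\ |w_2|\le\theta m/2\}$. All moments of $Y$ are bounded, and $Y\ge c/\varepsilon$ off $E$. Hence $\mathbf P(E^c)\le C\varepsilon^2$.

For $|z|\le1/(8\varepsilon)$, let $Q_z=Q-zQ^2/2-\text{const}$, with the constant chosen so that $\int_k^{n-m}Q_z=0$. On $I$, the increments of $Q_z$ lie between $1/2$ and $3/2$ times those of $Q$. The derivative of $Q_z$ satisfies the Hölder bounds of $[B]$ for $|t|\le\theta$, with a constant independent of $z$.

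**Lemma 2.2.** *Let $(u,v)\in E$ and $N/3\le j\le N$. Let $\varphi$ be the characteristic function of $Q_z(U)-\mathbf EQ_z(U)$, where $U$ is uniform on $(u,v)$. Let $\tau^2$ and $\kappa$ be the second and third cumulants of a sum of $j$ independent copies. Then $c\le\tau^2\le C$, and*
$$\bigl|\varphi^j(t)-e^{-\tau^2t^2/2}\bigl(1+\kappa(it)^3/6\bigr)\bigr|\le C\varepsilon^2(t^4+t^6)e^{-ct^2}\qquad(|t|\le c_0/J).\tag{2.6}$$
*There is $T\ge c_0/J$, not depending on $u,v,j,z$, such that*
$$\frac1T+\int_{c_0/J}^T|\varphi(t)|^j\,\frac{dt}t\le C(\varepsilon^2+\Theta).\tag{2.7}$$
*Consequently, the distribution function of the sum is within $C(\varepsilon^2+\Theta)$ of its one-term Edgeworth expansion. In particular, the sum falls in any interval of length $s$ with probability at most $C(s+\varepsilon^2+\Theta)$.*

**Proof.** Let $W'$ be $Q$ Winsorized at $Q(k+\theta k)$ and $Q(n-m-\theta m)$. In $L^2(0,n)$, its distance from $W$ is at most $5K\theta\le1/2$. Its distance from any constant is therefore at least $1/2$.

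The interval $(u,v)$ contains a fraction at least $\theta/4$ of each of the two end intervals on which $W'$ is constant. For any real $s$, let $s'$ be the nearest point between the two Winsorizing levels. Then
$$\int_u^v(Q-s)^2\ge\int_u^v(W'-s')^2\ge\frac\theta4\int_0^n(W'-s')^2\ge\frac\theta{16}.$$
Since $\ell\asymp N$ and $\int_IQ^2\le C$, we obtain $c\le\tau^2\le C$.

The summands are bounded by $CJ$. Hence, for $|t|\le c_0/J$ with $c_0$ small,
$$j\ln\varphi(t)=-\tau^2t^2/2+\kappa(it)^3/6+O(J^2t^4),\qquad |\kappa|\le CJ .$$
This gives (2.6).

Next,
$$1-|\varphi(t)|=\min_\omega\ \ell^{-1}\int_u^v\{1-\cos(tQ_z(s)-\omega)\}\,ds .$$
On $[k+\theta k/2,\,k+\theta k]$ we have $Q_z'\asymp q_\alpha/k$. By a change of variable, this interval contributes at least $ck\min(1,t^2q_\alpha^2)$ to the integral. The corresponding right-hand interval contributes at least $cm\min(1,t^2q_\beta^2)$. Thus
$$|\varphi(t)|^j\le e^{-cr}+e^{-c\Gamma J^2t^2}.$$

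If $\Theta=J$, take $T=c_0/J$. Otherwise $e^{-c_1\Gamma}<\varepsilon$, so $\Gamma\ge1$, and we take $T=\max(c_0/J,\varepsilon^{-2})$. This proves (2.7) if $c_1$ is small enough. The last two assertions follow from (A.2). $\square$

To handle Studentization, define
$$V_0=\sum_{i=k+1}^{n-m}Q^2(t_i)-\int_k^{n-m}Q^2+2aq_\alpha w_1-2bq_\beta w_2,$$
$$Z_z=Z-\frac z2V_0=\sum_{i=k+1}^{n-m}Q_z(t_i)-z(aq_\alpha w_1-bq_\beta w_2).$$

**Lemma 2.3.** *For $|z|\le1/(8\varepsilon)$ there are numbers $\kappa_1,\kappa_3=O(\varepsilon)$ and $\kappa_2\in[c,C]$ with*
$$\kappa_1=\lambda_0+O((1+|z|)\varepsilon^2),\qquad \kappa_3=\lambda_1+3\lambda_2+O((1+|z|)\varepsilon^2),$$
$$\kappa_2=1-z(\lambda_1+2\lambda_2)+O((1+z^2)\varepsilon^2),$$
*such that, uniformly in $x$ and $z$, with $x'=x/\sqrt{\kappa_2}$,*
$$\mathbf P(Z_z\le x)=\Phi(x')-\phi(x')\Bigl\{\frac{\kappa_1}{\kappa_2^{1/2}}+\frac{\kappa_3(x'^2-1)}{6\kappa_2^{3/2}}\Bigr\}+O(\varepsilon^{1+d}+\Theta).\tag{2.8}$$

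**Proof.** *Step 1: conditional cumulants.* Put
$$A_1=Q_z(k),\qquad A_2=Q_z(n-m),\qquad D_1=Q_z'(k),\qquad D_2=Q_z'(n-m),$$
$$e_1=A_1+zaq_\alpha,\qquad e_2=A_2-zbq_\beta,\qquad \tau_0^2=\int_k^{n-m}Q_z^2,\qquad\kappa_0=\int_k^{n-m}Q_z^3 .$$
By (2.5) and $[B]$, each of the quantities
$$\sqrt kA_1,\quad \sqrt ke_1,\quad k^{3/2}D_1,\quad \sqrt mA_2,\quad \sqrt me_2,\quad m^{3/2}D_2,\quad \tau_0^2,\quad \kappa_0/\varepsilon\tag{2.9}$$
is bounded and differs from its value at $z=0$ by $O(|z|\varepsilon)$. Also $\tau_0^2\ge c$, by Lemma 2.2.

On $E$, Taylor's formula gives
$$\int_u^vQ_z=-A_1w_1-A_2w_2-\tfrac12D_1w_1^2+\tfrac12D_2w_2^2+O(\varepsilon^{1+d}Y^3),$$
$$\int_u^vQ_z^2=\tau_0^2-A_1^2w_1-A_2^2w_2+O(\varepsilon^2Y^2),\qquad\int_u^vQ_z^3=\kappa_0+O(\varepsilon^2Y),$$
$$\frac{N-1}{\ell}=1+\frac{w_1+w_2}N+O(\varepsilon^2Y^2),\qquad Q_z(v)=A_2+O(\varepsilon^2Y).$$
Let $\tilde w=w-\mathbf Ew$, and note that $|\mathbf Ew_i|\le1$. Define
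$$\Lambda=-e_1\tilde w_1-e_2\tilde w_2,\qquad e_0=A_2-e_1\mathbf Ew_1-e_2\mathbf Ew_2,$$
$$P_1(w)=\frac{\tau_0^2(w_1+w_2)}N-A_1^2w_1-A_2^2w_2,$$
$$P_2(w)=-\frac{(w_1+w_2)(A_1w_1+A_2w_2)}N-\frac{D_1w_1^2}2+\frac{D_2w_2^2}2 .$$
As polynomials in $(w_1/\sqrt k,\,w_2/\sqrt m)$, both $P_1$ and $P_2$ have coefficients $O(\varepsilon)$. Also $e_0=O(\varepsilon)$.

The conditional mean of $Z_z$ is $(N-1)\ell^{-1}\int_u^vQ_z+Q_z(v)-z(aq_\alpha w_1-bq_\beta w_2)$. The expansions above show that, on $E$ and up to $O(\varepsilon^{1+d}Y^C)$, the first three conditional cumulants are
$$\Lambda+e_0+P_2(\tilde w),\qquad\tau_0^2+P_1(\tilde w),\qquad\kappa_0 .$$

*Step 2: Fourier inversion.* Off $E$, replace $Z_z$ by $\Lambda+\tau_0\zeta$, where $\zeta$ is an independent standard normal variable. This changes probabilities by $O(\varepsilon^2)$. By (2.6), for $|t|\le c_0/J$ the conditional characteristic function is
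$$e^{it\Lambda-\tau_0^2t^2/2}\Bigl\{1+it\bigl(e_0+P_2(\tilde w)\bigr)-\frac{t^2}2P_1(\tilde w)+\frac{\kappa_0(it)^3}6\Bigr\}+O\bigl(\varepsilon^{1+d}Y^C|t|e^{-ct^2}\bigr).$$
This formula also holds off $E$, because $Y\ge c/\varepsilon$ there.

Take expectations using Lemma 4.2, and put $\gamma=\mathbf E\tilde w\Lambda\in\mathbb R^2$. The result is
$$e^{-\kappa_2t^2/2}\{1+\kappa_1it+\kappa_3(it)^3/6\}+O(\varepsilon^{1+d}|t|e^{-ct^2}),$$
where
$$\kappa_1=e_0+\mathbf EP_2(\tilde w),\qquad\kappa_2=\tau_0^2+\mathbf E\Lambda^2,\qquad\kappa_3=\kappa_0+\mathbf E\Lambda^3+3P_1(\gamma)+6P_2(\gamma).$$
The range $c_0/J<|t|\le T$ is controlled by (2.7) on $E$, and by the factor $e^{-\tau_0^2t^2/2}$ off $E$. Now (A.2) gives (2.8).

*Step 3: the coefficients.* In this step, equalities hold up to $O(\varepsilon^2)$ unless an error is displayed. By (4.3),
$$\kappa_2=\tau_0^2+ke_1^2+me_2^2-(ke_1+me_2)^2/n .$$
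This is the squared $L^2(0,n)$ distance from the constants of the function $W-z\chi$, where
$$\chi=W^2/2-aq_\alpha\mathbf 1_{(0,k)}+bq_\beta\mathbf 1_{(n-m,n)}.$$
Since $\int W\chi=\lambda_1/2+\lambda_2$ and $\int\chi^2\le C\varepsilon^2$, the formula for $\kappa_2$ follows.

Both $\kappa_1$ and $\kappa_3$ are polynomials in the quantities (2.9), with coefficients $O(\varepsilon)$. It therefore suffices to evaluate them at $z=0$.

Let $\bar Q=N^{-1}\int_k^{n-m}Q=-(ka+mb)/N$. Then $A_1=a-\bar Q$, $A_2=b-\bar Q$ and $\alpha A_1+\beta A_2=-\bar Q$. By (4.3), $\gamma=-(ka,mb)+O(\varepsilon)$. Put $v_0=ka^2+mb^2+N\bar Q^2$ and $v_3=ka^3+mb^3+N\bar Q^3$. Using (4.3) and (4.4), we find
$$e_0=-\bar Q,\qquad \mathbf EP_2(\tilde w)=\bar Q+\lambda_0,\qquad\mathbf E\Lambda^3=-2v_3,$$
$$P_1(\gamma)=\tau_0^2\bar Q+v_3-2\bar Qv_0,\qquad P_2(\gamma)=\bar Qv_0+\lambda_2/2 .$$
Hence $\kappa_1=\lambda_0$ and $\kappa_3=\kappa_0+3\tau_0^2\bar Q+v_3+3\lambda_2=\lambda_1+3\lambda_2$. $\square$

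## 3. Proofs

**Proof of Theorem 1.1.** Winsorizing $F$ at $\pm A$ leaves both $T_n$ and $T_n^*$ unchanged with probability tending to $1$ as $A\to\infty$. We may therefore assume that $Q$ is bounded, and extend it by constants outside $(0,n)$.

Let $u=t_k$ and $v=t_{n-m+1}$. Let $u^*$ be the first time at which $g^*=k$, and $v^*$ the last time at which $g^*=n-m$. Put $\ell=v-u$ and $\ell^*=v^*-u^*$. By (2.1) and Lemma 5.1,
$$\mathbf P(nT_n\le x)=\mathbf Ep(u,v),\qquad \mathbf P(nT_n^*\le x)=\mathbf Ep^*(u^*,v^*).$$

Put $j=k+m$. Let $\vartheta$ have the Beta$(k,m)$ law and be independent of $\ell$ and $\ell^*$. The density of $j\vartheta$ is log-concave with variance $km/(j+1)$, so it is at most $C\varepsilon$. Define
$$\Psi(s)=\mathbf Ep\bigl((n-s)\vartheta,\,(n-s)\vartheta+s\bigr),\qquad 0<s<n,$$
and define $\Psi^*$ in the same way from $p^*$. By Lemma 4.1(a) and (c),
$$\mathbf P(nT_n\le x)=\mathbf E\Psi(\ell),\qquad \mathbf P(nT_n^*\le x)=\mathbf E\Psi^*(\ell^*)+O(\varepsilon).$$

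If $n-s\ge j/2$, the density of $(n-s)\vartheta$ is at most $C\varepsilon$. Lemma 2.1 then gives
$$|\Psi(s)-\Psi^*(s)|\le C\varepsilon\bigl(1+|s-N|/\sqrt N\bigr)^3 .$$
By Lemma 4.1(b), $\mathbf P(n-\ell^*<j/2)\le C/j$, and so $\mathbf E|\Psi(\ell^*)-\Psi^*(\ell^*)|\le C\varepsilon$.

The function $p$ is nonincreasing in each argument. Each of the two arguments in $\Psi(s)$ is within $s'=|s-N|$ of the corresponding argument in $\Psi(N)$. Writing $\bar p(t)=p(t,t+N)$, we get
$$|\Psi(s)-\Psi(N)|\le\mathbf E\{\bar p(j\vartheta-s')-\bar p(j\vartheta+s')\}\le C\varepsilon|s-N| .$$
Lemma 4.1(d) now yields $|\mathbf E\Psi(\ell)-\mathbf E\Psi(\ell^*)|\le C\varepsilon$. This proves the upper bound.

For the lower bound, let $\mathbf P(X_1=0)=\alpha=1-\mathbf P(X_1=1)$. Then $nT_n$ is an integer. On the other hand, $N-nT_n^*=0\vee((g^*(k)-k)\wedge N)$ lies in $(0,1)$ with probability at least $\phi(1)k^{-1/2}$. The Kolmogorov distance is at least half of this. Taking $\mathbf P(X_1=0)=1-\beta$ gives the same bound with $m$ in place of $k$. $\square$

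**Proof of Theorem 1.2.** Use the normalization (2.5), and put
$$L=\sum W_i,\qquad V=\sum W_i^2-1,\qquad \omega=\omega_\alpha+\omega_\beta,$$
$$Y_1=k^{-1/2}\sup_{t\le2k}|g(t)-t|,\qquad Y_2=m^{-1/2}\sup_{t\ge n-2m}|g(t)-t|,$$
where $t\in[0,n]$. Since $L=-\int_{[k,n-m)}(g(t)-t)\,dQ(t)$, formula (2.1) gives
$$Z-L=\int(\varrho_{n-m}-\varrho_k)\,dQ .$$
Here $\varrho_i(t)=(g(t)-i)_+$ for $t<i$, and $\varrho_i(t)=(i-g(t))_+$ for $t\ge i$.

Suppose that $\omega_\alpha(Y_1)<\infty$. Then $\varrho_k\le Y_1\sqrt k$, and $\varrho_k$ vanishes outside $[k-Y_1\sqrt k,\,k+Y_1\sqrt k)$. The right tail is similar. Thus
$$|Z-L|\le Y_1\omega_\alpha(Y_1)+Y_2\omega_\beta(Y_2).\tag{3.1}$$

When both moduli are finite, we also have $|t_k-k|\le Y_1\sqrt k$ and $|t_{n-m}-n+m|\le Y_2\sqrt m$. Moving the lower Winsorizing level from $a$ to $Q(t_k)$ changes at most $2k$ of the $W_i$, each by at most $k^{-1/2}\omega_\alpha(Y_1)$. The upper level is similar. The triangle inequality in $\mathbb R^n$ then gives
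$$|\hat s-1|\le D:=|V|+L^2/n+2\omega_\alpha(Y_1)+2\omega_\beta(Y_2).\tag{3.2}$$

Split the unordered sample into two halves, each of size at least $n/3$. Let $R_i$, $i=1,2$, be one plus the sum of the analogues of $Y_1,Y_2,|L|,|V|/\varepsilon$ for the $i$th half, each centered at its own expectation before taking absolute values. Then $Y_1,Y_2,|L|,|V|/\varepsilon\le2R$, where $R=R_1\vee R_2$.

The $R_i$ have bounded moments, and
$$\mathbf P(R_i>s)\le Ce^{-c's^2}\qquad(s\le\sqrt r).$$
For the terms $L$ and $V$, this is Bernstein's inequality. For $Y_1$, apply Bernstein's inequality to the number of points in $(0,2k)$, and then the Dvoretzky–Kiefer–Wolfowitz inequality conditionally on that number. The term $Y_2$ is similar.

Put $\chi(s)=Cs\,\omega(2s)$. If exactly one of the events $\{Z\le x\}$ and $\{L\le x\}$ occurs, then (3.1) gives $|L-x|\le\chi(R_i)$ for some $i$. Condition on the $i$th half and apply (A.1) to the other half. This gives
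$$\mathbf P\bigl(|L-x|\le\chi(R_i)\bigr)\le C\bigl(L_n+\mathbf E\min\{1,\chi(R_i)\}\bigr).$$
Since $\omega$ is nondecreasing and $\omega(y)=\infty$ for $y\ge\sqrt r$, we have, for small enough $c$,
$$\mathbf E\min\{1,\chi(R_i)\}\le C\sum_{j\ge1}je^{-c'j^2}\min\{1,\omega(2j+2)\}+Ce^{-c'r}\le C\delta .$$
Together with (A.1) for $L$, this proves the first inequality.

For the second, take $\chi(s)=Cs\,\omega(2s)+C\varepsilon s^3$. By (3.2), $D>1/2$ implies $\chi(R)\ge1$. Suppose that $D\le1/2$ and that exactly one of $\{Z\le x\hat s\}$ and $\{L\le x\}$ occurs. Then $|L-x|\le|Z-L|+|x|D$, and hence
$$|L-x|\le2|Z-L|+2|L|D\le\chi(R).$$
The same conditioning argument completes the proof. $\square$

**Proof of Theorem 1.3.** The functions $G_n$ and $H_n$ are bounded, so we may assume that $\varepsilon$ is small. The assertion for $F_{T_n}$ is Lemma 2.3 with $z=0$.

For the Studentized statistic, split the $N-1$ conditionally independent points into two halves. Let $\Sigma_i$ and $\Sigma_i'$ be the conditionally centered sums of $Q$ and of $Q^2$ over the $i$th half. Put
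$$R_i=Y+|\Sigma_i|+|\Sigma_i'|/\varepsilon,\qquad R=R_1\vee R_2 .$$
By Bernstein's inequality, all moments of $R_i\mathbf 1_E$ are bounded.

On $E$, condition $[B]$ gives
$$k(Q^2(u)-a^2)=2aq_\alpha w_1+O(\varepsilon^{1+d}Y^2),\qquad m(Q^2(v)-b^2)=-2bq_\beta w_2+O(\varepsilon^{1+d}Y^2).$$
Hence, on $E$,
$$|Z|+\Bigl|\sum\hat W_i\Bigr|\le CR,\qquad |V_0|\le C\varepsilon R,\qquad |\hat s^2-1-V_0|\le C\varepsilon^{1+d}R^2 .$$
Using $|\sqrt{1+s}-1-s/2|\le s^2/2$ for $s\ge-1$, we obtain
$$|\hat s-1-V_0/2|\le C\varepsilon^{1+d}R^4.\tag{3.3}$$

The event $E'=E\cap\{R\le c/\varepsilon\}$ has probability $1-O(\varepsilon^2)$. If $c$ is small, then on $E'$ we have $\hat s\ge1/2$, $1+V_0/2\ge1/2$ and $|Z|<1/(16\varepsilon)$. This settles the range $|x|>1/(8\varepsilon)$.

Let $|x|\le1/(8\varepsilon)$. Suppose that $E'$ occurs, together with exactly one of $\{Z\le x\hat s\}$ and $\{Z_x\le x\}$. Then $Z$ lies between $x\hat s$ and $x(1+V_0/2)$, so $|x|\le2|Z|\le CR$. By (3.3),
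$$|Z_x-x|\le C\varepsilon^{1+d}R_i^5\qquad\text{for some }i .$$
Condition on $(u,v)$ and on the $i$th half, and apply the last assertion of Lemma 2.2 to the other half. This yields
$$F_{T_n,S}(x)=\mathbf P(Z_x\le x)+O(\varepsilon^{1+d}+\Theta).$$

Finally, use (2.8) with $z=x$ and expand in $\kappa_2$ about $1$. Since $c\le\kappa_2\le C$, every error of this expansion is at most $\varepsilon^2e^{-cx^2}$ times a polynomial in $|x|$. The main part is
$$\Phi(x)+\phi(x)\Bigl\{\frac{x^2}2(\lambda_1+2\lambda_2)-\lambda_0-\frac{\lambda_1+3\lambda_2}6(x^2-1)\Bigr\}=H_n(x).\qquad\square$$

**Proof of Corollary 1.1.** (i) By Karamata's theorem [2], $s/(|\xi_s|f(\xi_s))\to1/\gamma$ as $s\to0$. Thus $\xi_{\alpha+t\alpha}/\xi_\alpha=1+O(t)$ for small $t$. A subsequence argument shows that the bound in $[R]$ is uniform for large $|x|$ and small $|\Delta/x|$. This gives the smoothness part of $[B]$ with $d=1$.

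Next, $\sqrt\alpha\,|\xi_\alpha-\mu_W|\le\sigma$, and $\mu_W$ is within $\sigma$ of a median of $F$. Since $\sigma$ is bounded away from zero, $\sqrt\alpha|\xi_\alpha|\le C\sigma$. Therefore
$$q_\alpha\asymp|\xi_\alpha|/(\sigma\sqrt n)\le Ck^{-1/2}.$$
The right tail is the same. It follows that $J\asymp q_\alpha+q_\beta$, so $\Gamma\ge cr$ and $\Theta=O(\varepsilon^2)$.

(ii) Here $(F^{-1})'=1/f(F^{-1})$ is Hölder of order $d$ near the trimming levels. Also $q_\alpha\asymp q_\beta\asymp J\asymp\varepsilon\asymp n^{-1/2}$, so $\Gamma\asymp n$. In both cases Theorem 1.3 applies. $\square$

**Proof of Theorem 1.4.** Let $F_0$ be the Cauchy distribution. Choose a smooth $\chi$ with $0\le\chi\le1$, supported in $[0,3]$ and equal to $1$ on $[1,2]$. Put
$$\Delta_n(s)=K_0\,\alpha^{-1}k^{-(1+d)/2}\chi\bigl((\alpha-s)n/\sqrt k\bigr).$$
We construct $F^{-1}=F_0^{-1}-\sum_i\iota_i\Delta_{n_i}$, with $\iota_i\in\{0,1\}$ and a rapidly increasing sequence $n_i$.

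We have $|\Delta_n'|\le CK_0\alpha^{-2}k^{-d/2}$ and
$$|\Delta_n'(s)-\Delta_n'(s')|\le CK_0\alpha^{-2}|(s-s')/\alpha|^d .$$
Since $(F_0^{-1})'(s)\asymp s^{-2}$ near $0$, every such $F$ has the stated regularity, provided that the $n_i$ are large and sparse enough.

Suppose that the first $i-1$ terms have been chosen, and call the resulting law $F_{i-1}$. For all large $n=n_i$, it satisfies $[B]$ with an absolute $K$, and $\sigma\sqrt n\asymp n/\sqrt k$. Subtracting $\Delta_n$ does not change $\mu$, $\sigma$ or $G_n$. It replaces $Z$ by $Z-D$ for some $D\ge0$.

Consider the event $-4\le w_1/\sqrt k\le-3$, $|w_2|\le\sqrt k$. By the central limit theorem, its probability is at least $c$. Given $(u,v)$ in this event, at least $\sqrt k/4$ retained points lie in $[k-2\sqrt k,\,k-\sqrt k]$, except with probability $e^{-c\sqrt k}$. In that case $D\ge cK_0k^{-(1+d)/2}$.

On the same event, the conditional mean of $Z$ is bounded. Lemma 2.2 therefore gives $\mathbf P(0<Z\le s\mid u,v)\ge cs-C/k$ for $0<s\le1$. Consequently
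$$\mathbf P(Z-D\le0)-\mathbf P(Z\le0)\ge(cK_0-C)k^{-(1+d)/2}\ge4k^{-(1+d)/2}$$
for a sufficiently large absolute constant $K_0$. So one of the two choices of $\iota_i$ makes the error at $0$ at least $2k^{-(1+d)/2}$.

Later terms leave $G_{n_i}$ unchanged. If the sequence is sparse enough, they alter a sample of size $n_i$ with probability less than $1/k$. Finally, $F_{T_n,S}(0)=F_{T_n}(0)$ and $H_n(0)=G_n(0)$. $\square$

## 4. The joint law of the trimming points

The first lemma uses the notation of the proof of Theorem 1.1. Put $h=j\wedge N$, and let $f_\ell$ and $f_{\ell^*}$ be the densities of $\ell$ and $\ell^*$.

**Lemma 4.1.**

*(a) The pair $(u,\ell)$ has the same law as $((n-\ell)\vartheta,\ell)$.*

*(b) $\mathbf E|\ell-N|^p+\mathbf E|\ell^*-N|^p\le C_ph^{p/2}$ for every $p\ge1$.*

*(c) The total variation distance between $(u^*,\ell^*)$ and $((n-\ell^*)\vartheta,\ell^*)$ is at most $C\varepsilon$.*

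*(d) $\int|s-N|\,|f_\ell(s)-f_{\ell^*}(s)|\,ds\le C$.*

**Proof.** Part (a), and part (b) for $\ell$, are standard properties of the Dirichlet law of $(u,\ell,n-v)/n$.

In the notation of Lemma 5.1, the convolution of $\gamma_k$ and $\gamma_m$ is $\gamma_j$, and the same is true of the starred densities. Hence
$$f_\ell(s)=\frac{\gamma_j(n-s)\psi_N(s)}{\psi_n(n)},\qquad f_{\ell^*}(s)=\frac{\gamma^*_j(n-s)\psi^*_N(s)}{\psi^*_n(n)}.\tag{4.1}$$
In particular, $n-\ell^*$ is distributed as the first time $\tau$ at which $g^*=j$.

For $t<n$ we have $\mathbf P(\tau>t)\le\mathbf P(g^*(t)<j)$. By the strong Markov property, also $\mathbf P(\tau\le t)\le2\mathbf P(g^*(t)\ge j)$. Since $\operatorname{Var}g^*(t)\le h+|t-j|$, it follows that
$$\mathbf P(|\ell^*-N|>s)\le3\exp\{-s^2/(2h+2s)\}.$$
This proves (b).

For $s=i+y\sqrt i$ with $|y|\le\sqrt i/2$, Stirling's and Taylor's formulas show that both $\ln\psi_i(s)$ and $\ln\psi_i^*(s)$ equal $-\frac12\ln(2\pi i)-\frac12y^2+O((1+|y|^3)/\sqrt i)$. Therefore
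$$\bigl|\ln\bigl(\psi_i^*(s)/\psi_i(s)\bigr)\bigr|\le C(1+|y|^3)/\sqrt i.\tag{4.2}$$

The ratio of the first density in (c) to the second, at the point $(u,s)$, is
$$\frac{\psi_k^*}{\psi_k}(u)\cdot\frac{\psi_m^*}{\psi_m}(n-s-u)\cdot\frac{\psi_j}{\psi_j^*}(n-s).$$
Under the second law, the three standardized arguments have bounded third moments, by (b) and the moments of $\vartheta$. Hence (4.2) applies to all three factors outside an event of probability $O(\varepsilon)$. The distance is the expectation of $(1-\text{ratio})_+$, which is at most $\min\{1,|\ln\text{ratio}|\}$. This proves (c).

For (d), put $y=(s-N)/\sqrt h$. On $|y|\le h^{1/6}/2$, relations (4.1) and (4.2) give
$$|f_\ell-f_{\ell^*}|\le Cf_\ell\,(1+|y|^3)/\sqrt h .$$
On the complement, $|s-N|\le8y^4$. By (b), both parts of the integral are bounded. $\square$

The second lemma uses the notation of Lemma 2.3. The vector $(u,\,n-v,\,v-u)/n$ has the Dirichlet law with parameters $(k,\,m+1,\,N)$. Its moment formulas give
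$$\begin{gathered}\mathbf Ew_1=-\alpha+O(1/n),\qquad\mathbf Ew_2=1-\beta+O(1/n),\\ \operatorname{Cov}w=\begin{pmatrix}k(1-\alpha)&-km/n\\-km/n&m(1-\beta)\end{pmatrix}+O(1).\end{gathered}\tag{4.3}$$
For $\Lambda=-e_1\tilde w_1-e_2\tilde w_2$ with $\sqrt k|e_1|+\sqrt m|e_2|\le C$, they also give
$$\mathbf E\Lambda^3=-2\{k(e_1-\bar e)^3+m(e_2-\bar e)^3-N\bar e^3\}+O(\varepsilon^2),\qquad\bar e=\alpha e_1+\beta e_2.\tag{4.4}$$

**Lemma 4.2.** *Let $y=(\tilde w_1/\sqrt k,\ \tilde w_2/\sqrt m)$ and $\Lambda=e\cdot y$, where $|e|\le C$. Put $v_0=\mathbf E\Lambda^2$ and $\gamma'=\mathbf Ey\Lambda$. Then, for all real $t$,*
$$\mathbf Ee^{it\Lambda}=e^{-v_0t^2/2}\{1+(it)^3\mathbf E\Lambda^3/6\}+O(\varepsilon^2(t^2+t^6)),$$
$$\mathbf Ey_pe^{it\Lambda}=it\gamma_p'\,e^{-v_0t^2/2}+O(\varepsilon(1+t^8)),$$
$$\mathbf Ey_py_qe^{it\Lambda}=(\mathbf Ey_py_q-t^2\gamma'_p\gamma'_q)\,e^{-v_0t^2/2}+O(\varepsilon(1+t^8)).$$

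**Proof.** Put $x=(u,\,n-v)$. Integration by parts against the Dirichlet density gives the Stein identity (cf. [6])
$$\mathbf E(x_p-\mathbf Ex_p)G(x)=\frac n{n+1}\sum_q\mathbf E\Bigl(x_p\delta_{pq}-\frac{x_px_q}n\Bigr)\partial_qG(x).$$
In the variables $y$, this reads $\mathbf EyG=\mathbf E\mathcal K\nabla G$. The kernel is $\mathcal K=\mathbf Eyy^{\top}+\mathcal K_1(y)+\mathcal K_2(y)$, where $\mathcal K_1$ is linear with coefficients $O(\varepsilon)$ and $|\mathcal K_2|\le C\varepsilon^2(1+|y|^2)$.

Let $\chi(t)=\mathbf Ee^{it\Lambda}$. Taking $G=e^{it\Lambda}$ and then $G=y_qe^{it\Lambda}$, we get
$$\mathbf Ey_pe^{it\Lambda}=it\gamma'_p\chi+O(\varepsilon|t|),\qquad\mathbf Ey_py_qe^{it\Lambda}=(\mathbf Ey_py_q-t^2\gamma_p'\gamma_q')\chi+O(\varepsilon(1+t^2)).$$
Put $\varkappa=e^\top\mathcal K_1(\gamma')e$, which is $O(\varepsilon)$. Then
$$\chi'(t)=-t\,\mathbf E\bigl(e^\top\mathcal Ke\ e^{it\Lambda}\bigr)=-(v_0t+i\varkappa t^2)\chi(t)+O(\varepsilon^2(|t|+t^2)).$$
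Solving this equation gives
$$\chi(t)=\exp(-v_0t^2/2-i\varkappa t^3/3)+O(\varepsilon^2(t^2+|t|^3)).$$
Finally, the choice $G=\Lambda^2$ gives $\mathbf E\Lambda^3=2\varkappa+O(\varepsilon^2)$. The three formulas follow. $\square$

## 5. Appendix

For $i\ge1$ and $s>0$, put
$$\psi_i(s)=\frac{e^{-s}s^i}{i!},\qquad\psi_i^*(s)=\frac{e^{-(s-i)^2/(2s)}}{\sqrt{2\pi s}},\qquad \gamma_i(s)=\frac is\psi_i(s),\qquad\gamma_i^*(s)=\frac is\psi_i^*(s).$$
Thus $\gamma_i$ is the Gamma density, and $\gamma_i^*$ is the first passage density to level $i$ of Brownian motion with unit drift. The following facts are classical.

**Lemma 5.1.** *With the trimming points defined in the proof of Theorem 1.1, the density of $(u,v)$ is*
$$\gamma_k(u)\,\psi_N(v-u)\,\gamma_m(n-v)/\psi_n(n).$$
*The density of $(u^*,v^*)$ is the same expression with starred functions. Given $(u,v)$, the $N$ points between them are, up to order, independent and uniform. Given $(u^*,v^*)$, the path of $g^*$ between them is a Brownian bridge from $k$ to $n-m$.*

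**Proof.** The assertions about $(u,v)$ follow from the constant density of $(t_1,\dots,t_n)$.

The process $g^*$ is Brownian motion with unit drift, conditioned to equal $n$ at time $n$. Hence $u^*$ has density $\gamma_k^*(u)\psi^*_{n-k}(n-u)/\psi_n^*(n)$. By the strong Markov property, the path after $u^*$ is a bridge from $k$ to $n$. Reverse this bridge in time and apply the same argument at its first passage to $n-m$. $\square$

We have also used the inequalities of Bernstein and of Dvoretzky, Kiefer and Wolfowitz [16], the fact that a log-concave density is bounded by the reciprocal of its standard deviation, and the three results below.

Let $S$ be a sum of i.i.d. centered variables, with $\operatorname{Var}S=1$ and Lyapunov ratio $L$. The nonuniform Berry–Esseen inequality [15, Chapter V] states that
$$|\mathbf P(S\le x)-\Phi(x)|\le CL(1+|x|)^{-3}.\tag{A.1}$$

Let $F$ be a distribution function, and let $G$ be a differentiable function of bounded variation with limits $0$ and $1$. Denote their Fourier–Stieltjes transforms by $\hat F$ and $\hat G$. Esseen's inequality [15, Chapter V] states that, for every $T>0$,
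$$\|F-G\|\le C\int_{-T}^T\frac{|\hat F(t)-\hat G(t)|}{|t|}\,dt+\frac{C\|G'\|}T.\tag{A.2}$$

For a Brownian bridge $\eta$ on $[0,\ell]$ and $a,b>0$, the line-crossing formula [16, Chapter 2] is
$$\mathbf P\bigl(\eta(s)\ge a+(b-a)s/\ell\ \text{ for some }s\bigr)=e^{-2ab/\ell}.\tag{A.3}$$
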